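\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fq}{\mathfrak{q}}

\newtheorem{introthm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

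\title{Coherence in Hilbert's fourteenth problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ring of invariants of a linear group over any field is finitely generated as soon as it is coherent. The same holds for section rings and Cox rings, so Mori dream spaces are characterized by the coherence of their Cox rings. In characteristic $p$ no grading is needed: a coherent ring of regular functions on a normal variety is finitely generated. This follows from a general theorem, which says that every $F$-finite subalgebra of a function field over an $F$-finite field is Noetherian. In characteristic zero we use a division theorem for the sections of a big divisor, with a denominator that does not depend on the degree.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Hilbert's fourteenth problem asks whether the ring of invariants $k[V]^G$ of a subgroup $G\subset \GL(V)$ is a finitely generated $k$-algebra. Nagata showed that it need not be \cite{Nag59}, and smaller counterexamples were found by Mukai \cite{Muk01} and, over every field, by Totaro \cite{Tot08}. These rings are Cox rings of blow-ups of projective space. Varieties with finitely generated Cox ring are the \emph{Mori dream spaces} of Hu and Keel \cite{HK00}, and even $\overline M_{0,7}$ is not one of them \cite{Bra26}.

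The usual substitute for the Noetherian property is \emph{coherence}: a ring is coherent if every finite system of linear equations over it has a finitely generated module of solutions. This is the condition under which finitely presented modules form an abelian category. Many large rings are coherent, for instance all valuation rings and all polynomial rings in infinitely many variables over a field. In this paper we answer the following question: \emph{can a counterexample to Hilbert's fourteenth problem be coherent?}

The closest result that we know is due to K\k{e}dzierski and Wi\'sniewski \cite[\S 2.3]{KW15}. They consider a normal complex projective variety $X$ with reflexive $\Omega_X$, and the multi-section ring of a lattice of Cartier divisors that contains an ample divisor. They show that this ring is finitely generated if and only if the module of sections of every reflexive sheaf is finitely generated. By Lemma~\ref{lem:reflexive}, the latter is a form of coherence. Their proof uses the Euler sequence and the non-vanishing of Chern classes in Hodge cohomology. It leaves open the case of positive characteristic, the section ring of a single big divisor, and general rings of invariants. Criteria for finite generation of rings that are assumed to be Noetherian go back to Fogarty \cite{Fog80} and Onoda \cite{Ono84}.

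\medskip
We call a $k$-algebra \emph{quasi-affine} if it is the ring of regular functions on a non-empty open subset of a normal affine variety. By a theorem of Nagata, all the rings above are of this form (Theorem~\ref{thm:nagata}).

\begin{introthm}\label{intro:main}
Let $R$ be a quasi-affine algebra over a field $k$. Assume that one of the following conditions holds:
\begin{enumerate}
\item $k$ has positive characteristic;
\item $R$ is a graded subalgebra of a finitely generated $\mathbb N$-graded domain $S$ with $\dim_k S_0<\infty$.
\end{enumerate}
Then $R$ is coherent if and only if it is finitely generated. In particular, for every field $k$ and every subgroup $G\subset\GL(V)$, the ring $k[V]^G$ is coherent if and only if it is finitely generated.
\end{introthm}

Thus the rings of Nagata, Mukai and Totaro are not coherent. Theorem~\ref{intro:main} settles the question for linear actions over all fields, and for arbitrary actions on normal varieties in characteristic $p$. We do not settle it for ungraded algebras in characteristic zero. For projective varieties we obtain the following statement.

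\begin{introthm}\label{intro:cox}
Let $X$ be a normal projective variety over an algebraically closed field.
\begin{enumerate}
\item For every Weil divisor $D$, the ring $\bigoplus_{n\ge0}H^0(X,nD)$ is coherent if and only if it is finitely generated.
\item Assume that $X$ is $\mathbb Q$-factorial and $\Cl(X)$ is free of finite rank. Then $X$ is a Mori dream space if and only if $\Cox(X)$ is coherent.
\end{enumerate}
\end{introthm}

\medskip
In characteristic $p$, a coherent quasi-affine algebra over a finitely generated field is $F$-finite. Kunz proved that Noetherian $F$-finite rings are excellent \cite{Kun76}. Without the Noetherian hypothesis, Datta and Smith proved that an $F$-finite valuation ring of a function field is divisorial, and hence Noetherian \cite{DS16}; see also \cite[\S 4]{DS18}. We extend this from valuation rings to all subalgebras.

\begin{introthm}\label{intro:Ffinite}
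Let $A$ be a Noetherian $F$-finite domain. Let $R\supset A$ be a domain whose fraction field is finitely generated over $\Frac A$. If $R$ is $F$-finite, then it is Noetherian and excellent. Moreover, its normalization $R'$ contains a normal finitely generated $A$-algebra $C$ such that
\[
R'_P=C_{P\cap C}\qquad\text{for every prime } P\subset R'.
\]
\end{introthm}

In characteristic zero we use multiplier ideals in place of the Frobenius map. The section ring of a big divisor need not be finitely generated. However, after multiplication by one fixed section, its elements of large degree become decomposable.

\begin{introthm}\label{intro:division}
Let $Y$ be a smooth projective variety of dimension $d$ over a field of characteristic zero, and let $D$ be a big divisor on $Y$. There exist positive integers $e,m_0$ and a nonzero section $c\in H^0(Y,eD)$ such that
\[
c\cdot H^0(Y,nD)\ \subset\ H^0(Y,mD)\cdot H^0\bigl(Y,(n+e-m)D\bigr)
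\]
for all $m>m_0$ and $n>(d+1)m$.
\end{introthm}

The ingredients of Theorem~\ref{intro:division} are known. They are the subadditivity theorem of Demailly, Ein and Lazarsfeld \cite{DEL00}, used as in \cite{ELS01}, and the algebraic form of Skoda's division theorem from \cite{EL99}. The idea of applying Skoda's theorem to finite generation is due to Siu \cite{Siu08}. What matters for us is that $c$ does not depend on $m$. For large $m$, the ideal of the elements that multiply $c$ into the ideal generated by $H^0(Y,mD)$ is then proper and has finite codimension. Coherence forces this ideal to be finitely generated.

\section{Preliminaries}

Rings are commutative, and varieties are integral. We refer to \cite{Gla89} for coherent rings and to \cite{Mat86} for commutative algebra.

\begin{definition}
A ring $R$ is \emph{coherent} if the kernel of every linear map $R^a\to R^b$ is finitely generated.
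\end{definition}

Let $R$ be coherent, let $I=(f_1,\dots,f_r)$, and let $c\in R$. Then $(I:c)$ is finitely generated, since it is the first projection of the module of relations among $c,f_1,\dots,f_r$.

\begin{theorem}[{Nagata \cite{Nag65}; see \cite[Theorem~2]{Win03}}]\label{thm:nagata}
Let $Z$ be a normal variety over a field $k$, and let $L$ be a subfield of $k(Z)$ that contains $k$. Then $L\cap\Gamma(Z,\OO_Z)$ is a quasi-affine $k$-algebra.
\end{theorem}

In particular, this applies to $\Gamma(Z,\OO_Z)$ and to its ring of invariants under any group of $k$-automorphisms of $Z$.

\begin{lemma}\label{lem:reflexive}
Let $B$ be a Noetherian normal domain, let $W\subset\Spec B$ be a non-empty open subset, and let $R=\Gamma(W,\OO_W)$. Then $R$ is coherent if and only if $\Gamma(W,\mathcal E)$ is a finitely generated $R$-module for every reflexive coherent sheaf $\mathcal E$ on $W$.
\end{lemma}

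\begin{proof}
Every coherent sheaf on $W$ is generated by finitely many global sections. Dualizing a presentation of $\mathcal E^\vee$, we get an exact sequence
\[
0\to\mathcal E\to\OO_W^a\to\OO_W^b .
\]
Hence $\Gamma(W,\mathcal E)$ is the kernel of a map $R^a\to R^b$. Conversely, every such map defines a map $\OO_W^a\to\OO_W^b$, whose kernel is reflexive.
\end{proof}

\subsection{The Frobenius map}
Let $R$ be a ring of characteristic $p>0$. The letter $q$ always denotes a power of $p$. We write $R^q$ for the subring of $q$-th powers, and $I^{[q]}$ for the ideal generated by the $q$-th powers of the elements of an ideal $I$.

\begin{definition}
The ring $R$ is \emph{$F$-finite} if it is a finitely generated $R^p$-module.
\end{definition}

This property passes to finitely generated algebras and to localizations.

\begin{theorem}[{\cite[Proposition~2.3 and Theorem~2.5]{Kun76}}]\label{thm:kunz}
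A Noetherian $F$-finite ring is excellent. If it is a local domain of dimension $d$, with residue field $\kappa$ and fraction field $K$, then
\[
[K:K^p]=p^d\,[\kappa:\kappa^p].
\]
\end{theorem}

\begin{remark}\label{rem:localize}
We often consider a subring $C\subset R$ with $R=R^p[C]$. If $C$ is $F$-finite, then so is $R$. For every prime $P\subset R$ we have $R_P=(R_P)^p[C_{P\cap C}]$, because $1/s=s^{p-1}/s^p$.
\end{remark}

\subsection{Asymptotic multiplier ideals}
Let $Y$ be a smooth projective variety of dimension $d$ over a field of characteristic zero, and let $D$ be a big divisor. We denote by $\fb_n$ the base ideal of $|nD|$, and by $\JJ_n=\JJ(Y,\|nD\|)$ the asymptotic multiplier ideal. Explicitly, let $\ell$ be sufficiently large and divisible, and let $\mu\colon Y'\to Y$ be a log resolution with $\fb_{\ell n}\OO_{Y'}=\OO_{Y'}(-\Phi)$. Then
\[
\JJ_n=\mu_*\OO_{Y'}\bigl(K_{Y'/Y}-\lfloor\Phi/\ell\rfloor\bigr).
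\]

\begin{theorem}[{\cite[Theorem~11.1.8, Corollaries~11.2.4 and~11.2.13]{Laz04}}]\label{thm:mult}
For all $n,n'\ge1$ the following statements hold:
\begin{enumerate}
\item $\fb_n\subset\JJ_n$;
\item $\JJ_{n+n'}\subset\JJ_n\JJ_{n'}$;
\item if $H$ is very ample, then $\OO_Y(K_Y+(d+1)H+nD)\otimes\JJ_n$ is globally generated.
\end{enumerate}
\end{theorem}

These results are stated over $\mathbb C$. They hold over every field of characteristic zero, by descent to a finitely generated subfield and flat base change. The same applies to the Kawamata--Viehweg vanishing theorem.

\section{$F$-finite subrings of function fields}

In this section we prove Theorem~\ref{intro:Ffinite}. We first observe that an $F$-finite local ring has a Noetherian completion, and we bound the dimension of this completion from below. The bound is the dimension count behind Kunz's formula.

\begin{lemma}\label{lem:completion}
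Let $(S,\fn,\lambda)$ be an $F$-finite local domain, not necessarily Noetherian, with fraction field $K$. Set $\widehat S=\varprojlim S/\fn^j$. Then:
\begin{enumerate}
\item there are $x_1,\dots,x_r\in\fn$ such that $\fn=(x_1,\dots,x_r)+\fn^j$ for all $j$;
\item $\widehat S$ is a complete Noetherian local ring, and its maximal ideal $\widehat\fn$ satisfies $\widehat S/\widehat\fn^{\,j}=S/\fn^j$ for all $j$;
\item $[K:K^p]\le p^{\dim\widehat S}\,[\lambda:\lambda^p]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The ring $S/\fn^{[p]}$ has finite dimension over $\lambda^p$. Hence $\fn=I+\fn^{[p]}$ for an ideal $I=(x_1,\dots,x_r)\subset\fn$ with $r\ge1$. Taking Frobenius powers gives $\fn^{[q]}=I^{[q]}+\fn^{[pq]}$, so by induction
\begin{equation}\label{eq:frob}
\fn=I+\fn^{[q]}\qquad\text{for all }q.
\end{equation}
This proves (1).

For (2), the ring $\widehat S$ is complete for the filtration by the kernels $N_j$ of the maps $\widehat S\to S/\fn^j$. The associated graded ring is $\operatorname{gr}_\fn S$, which is generated over $\lambda$ by the classes of the $x_i$. By \cite[Proposition~10.24 and Corollary~10.25]{AM69}, the ring $\widehat S$ is Noetherian and $N_j=I^j\widehat S$. It is local with maximal ideal $N_1$, and $N_j=N_1^j$.

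For (3), equation \eqref{eq:frob} implies $\fn^{rq}\subset\fn^{[q]}$. Therefore
\[
\operatorname{length}\bigl(S/\fn^{[q]}\bigr)\le\operatorname{length}\bigl(\widehat S/\widehat\fn^{\,rq}\bigr)\le \gamma\,q^{\dim\widehat S}
\]
for a constant $\gamma$. By Nakayama's lemma, the finite $S^q$-module $S$ is generated by $\operatorname{length}(S/\fn^{[q]})\cdot[\lambda:\lambda^q]$ elements. These elements span $K$ over $K^q$. For $q=p^j$ we obtain
\[
[K:K^p]^j=[K:K^q]\le \gamma\,p^{j\dim\widehat S}\,[\lambda:\lambda^p]^j .
\]
The statement follows by letting $j\to\infty$.
\end{proof}

The next proposition is a form of Zariski's main theorem in which finite generation is replaced by a condition on the Frobenius map.

\begin{proposition}\label{prop:zmt}
Let $(T,\fm,\kappa)$ be a normal Noetherian $F$-finite local domain with fraction field $K$. Let $(S,\fn,\lambda)$ be a local subring of $K$ that dominates $T$. Assume that
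\begin{enumerate}
\item[(a)] $S=S^p[T]$, and
\item[(b)] $\fn^a\subset\fm S+\fn^{a+1}$ for some $a\ge1$.
\end{enumerate}
Then $S=T$.
\end{proposition}

\begin{proof}
By (a), the ring $S$ is $F$-finite, so Lemma~\ref{lem:completion} applies. Set $d=\dim T$. The proof has three steps.

\medskip
\emph{Step 1. We have $\dim\widehat S=d$, and $\lambda$ is separable over $\kappa$.}
By (b) and Nakayama's lemma, $\widehat\fn^{\,a}\subset\fm\widehat S$. Thus a system of parameters of $T$ generates an $\widehat\fn$-primary ideal, and $\dim\widehat S\le d$. By (a) we have $\lambda=\lambda^p(\kappa)$, so $[\lambda:\lambda^p]\le[\kappa:\kappa^p]$. Theorem~\ref{thm:kunz} and Lemma~\ref{lem:completion}(3) give
\[
p^d\,[\kappa:\kappa^p]=[K:K^p]\le p^{\dim\widehat S}\,[\lambda:\lambda^p].
\]
Hence $\dim\widehat S=d$ and $[\lambda:\lambda^p]=[\kappa:\kappa^p]$. A basis of $\kappa$ over $\kappa^p$ spans $\lambda$ over $\lambda^p$, so it is also a basis of $\lambda$ over $\lambda^p$. By MacLane's criterion, $\lambda/\kappa$ is separable.

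\medskip
\emph{Step 2. The map $T\to\widehat S$ is faithfully flat.}
Choose a coefficient field $\kappa\subset\widehat T$. Since $\lambda/\kappa$ is separable, its image in $\widehat S$ is contained in a coefficient field $\lambda\subset\widehat S$ \cite[Theorem~28.3]{Mat86}. Let $z=(z_1,\dots,z_d)$ be a system of parameters of $T$. Then $\widehat T$ is finite over $\kappa[[z]]$. Set
\[
E:=\widehat T\otimes_{\kappa[[z]]}\lambda[[z]].
\]
This is a complete Noetherian local ring of dimension $d$. It is faithfully flat over $T$, and it comes with a local homomorphism $\psi\colon E\to\widehat S$.

The map $\kappa[[z]]\to\lambda[[z]]$ is flat and its closed fiber is geometrically regular. It is therefore formally smooth, and hence regular by \cite{And74}. So its finite base change $\widehat T\to E$ is regular. As $T$ is normal and excellent, $\widehat T$ is normal. Thus $E$ is normal \cite[Theorem~32.2]{Mat86}, and in particular it is a domain.

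Every element of $\widehat S/\widehat\fn^{\,2}=S/\fn^2$ has the form $u+y$ with $u\in\lambda$ and $y^2=0$. Its $p$-th power lies in $\lambda$. By (a), the ring $S/\fn^2$ is then generated by $\lambda$ and the image of $T$. So $\psi$ is surjective modulo $\widehat\fn^{\,2}$, and by completeness it is surjective. Since $E$ is a domain and $\dim E=\dim\widehat S$, the map $\psi$ is an isomorphism.

\medskip
\emph{Step 3. Conclusion.}
Let $s\in S$ and write $s=f/g$ with $f,g\in T$. The image of $f$ lies in $g\widehat S$. By Step~2 we get $f\in gT$, that is, $s\in T$.
\end{proof}

We now remove the hypothesis (b).

\begin{proposition}\label{prop:zmt2}
Let $(T,\fm,\kappa)$ be a normal Noetherian $F$-finite local domain with fraction field $K$. Let $(S,\fn,\lambda)$ be a local subring of $K$ that dominates $T$. If $S=S^p[T]$, then $S=T$.
\end{proposition}

\begin{proof}
We first show that $\lambda$ is finitely generated over $\kappa$. Choose $x_1,\dots,x_r\in\fn$ as in Lemma~\ref{lem:completion}(1). Let $C$ be the normalization of $T[x_1,\dots,x_r]$. By excellence, $C$ is finite over $T[x_1,\dots,x_r]$, so $S[C]$ is finite over $S$. Let $(S_1,\fn_1)$ be the localization of $S[C]$ at a maximal ideal. Let $(T_1,\fm_1)$ be the localization of $C$ that is dominated by $S_1$.

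By Remark~\ref{rem:localize} we have $S_1=S_1^p[T_1]$. The ring $S_1/\fn S_1$ is Artinian, so $\fn_1^a\subset\fn S_1$ for some $a$. Since the $x_i$ lie in $\fm_1$, we obtain
\[
\fn_1^a\subset(x_1,\dots,x_r)S_1+\fn^{a+1}S_1\subset\fm_1S_1+\fn_1^{a+1}.
\]
Proposition~\ref{prop:zmt} gives $S_1=T_1$. The residue field of $T_1$ is finitely generated over $\kappa$ and contains $\lambda$. Hence $\lambda$ is finitely generated over $\kappa$.

The equality $\lambda=\lambda^p(\kappa)$ now shows that $\Omega_{\lambda/\kappa}=0$, so $\lambda/\kappa$ is finite. Thus $\Lambda:=S/(\fm S+\fn^2)$ is a finite local $\kappa$-algebra. As $\Lambda=\Lambda^p[\kappa]$, we have $\Omega_{\Lambda/\kappa}=0$. Therefore $\Lambda$ is a field, which means that $\fn=\fm S+\fn^2$. We conclude by applying Proposition~\ref{prop:zmt} to $T\subset S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:Ffinite}]
Let $K=\Frac R$. Choose a finitely generated $A$-subalgebra $B\subset R$ with fraction field $K$ that contains generators of the $R^p$-module $R$. Let $C$ be the normalization of $B$, which is finite over $B$ by Theorem~\ref{thm:kunz}. Then $R':=R[C]$ is finite over $R$, and $R'=(R')^p[C]$.

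By Remark~\ref{rem:localize} and Proposition~\ref{prop:zmt2}, we have $R'_P=C_{P\cap C}$ for every prime $P\subset R'$. In particular $R'$ is normal, so it is the normalization of $R$.

Let $I\subset R'$ be an ideal and let $x\in I$. For every prime $P$ there is an $s\in C\setminus P$ with $sx\in I\cap C$. Hence $I=(I\cap C)R'$, and $I$ is finitely generated. So $R'$ is Noetherian. By the Eakin--Nagata theorem \cite[Theorem~3.7]{Mat86}, the ring $R$ is Noetherian. It is excellent by Theorem~\ref{thm:kunz}.
\end{proof}

Recall that a domain is \emph{Japanese} if its integral closure in every finite extension of its fraction field is a finite module.

\begin{corollary}\label{cor:japanese}
Let $A$ be a Noetherian $F$-finite domain, and let $R\supset A$ be a domain whose fraction field $K$ is finitely generated over $\Frac A$. The following are equivalent:
\begin{enumerate}
\item $R$ is $F$-finite;
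\item $R$ is Noetherian and excellent;
\item $R$ is Japanese.
\end{enumerate}
\end{corollary}

\begin{proof}
The implication (1)$\Rightarrow$(2) is Theorem~\ref{intro:Ffinite}, and (2)$\Rightarrow$(3) is standard. Assume (3), and let $R'$ be the normalization of $R$. The extension $K^{1/p}/K$ is finite, and the integral closure of $R$ in it is $(R')^{1/p}$. Hence $R'$ is $F$-finite and finite over $R$. By Theorem~\ref{intro:Ffinite} and the Eakin--Nagata theorem, $R$ is Noetherian. The submodule $R^{1/p}$ of $(R')^{1/p}$ is then finite over $R$.
\end{proof}

\begin{remark}
It is not enough to assume that $K$ is $F$-finite. The ring $\mathbb F_p[t^{1/p^\infty}]$ is perfect and is not Noetherian.
\end{remark}

\section{Coherence in positive characteristic}

We apply Theorem~\ref{intro:Ffinite} to rings of regular functions. The following statement allows any Noetherian normal $F$-finite base.

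\begin{theorem}\label{thm:charp}
Let $B$ be a Noetherian normal $F$-finite domain, let $W\subset\Spec B$ be a non-empty open subset, and let $R=\Gamma(W,\OO_W)$. The following are equivalent:
\begin{enumerate}
\item $R$ is a finitely generated $B$-algebra;
\item $R$ is coherent;
\item $R$ is $F$-finite.
\end{enumerate}
\end{theorem}

\begin{proof}
The implication (1)$\Rightarrow$(2) is clear. The sheaf $F_*\OO_W$ is coherent because $B$ is $F$-finite, and it is reflexive because $W$ is normal. Its module of sections is $F_*R$. Hence (2)$\Rightarrow$(3) follows from Lemma~\ref{lem:reflexive}.

Assume (3), and let $K=\Frac B$. Since $R$ is normal, Theorem~\ref{intro:Ffinite} gives a normal finitely generated $B$-algebra $C\subset R$ with $R_P=C_{P\cap C}$ for all primes $P$. Let $J\subset B$ be an ideal that defines the complement of $W$. For $0\ne b\in J$ we have $B_b=C_b=R_b$. So $W$ is identified with $\Spec C\setminus V(JC)$.

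Let $\fa\subset C$ be the intersection of the height one primes that contain $J$, with $\fa=C$ if there are none. As $C$ is normal,
\[
R=\Gamma\bigl(\Spec C\setminus V(\fa),\OO\bigr)=\bigcup_{N\ge1}(C:_K\fa^N).
\]
We claim that $\fa R=R$. Otherwise $\fa R$ is contained in a prime $P$, and $P\cap C$ contains a height one prime $\fq\supset\fa$. Then
\[
(C:_K\fq)\subset R\subset R_P=C_{P\cap C}\subset C_\fq .
\]
This is impossible, because the localization of $(C:_K\fq)$ at $\fq$ is $\fq^{-1}C_\fq$.

Write $1=\sum_{i=1}^s a_ir_i$ with $a_i\in\fa$ and $r_i\in R$. If $r\in R$ and $\fa^Nr\subset C$, then
\[
r=r\Bigl(\sum_i a_ir_i\Bigr)^N\in C[r_1,\dots,r_s].
\]
Hence $R=C[r_1,\dots,r_s]$, which proves (1).
\end{proof}

\begin{corollary}\label{cor:charp}
Over every field $k$ of positive characteristic, a coherent quasi-affine algebra is finitely generated.
\end{corollary}

\begin{proof}
Let $R=\Gamma(W,\OO_W)$, with $W$ open in a normal affine variety $\Spec B$. The pair $(B,W)$ descends to a pair $(B',W')$ over a finitely generated subfield $k'\subset k$. The ring $B'$ is $F$-finite, and it is a normal domain by faithfully flat descent. With $R'=\Gamma(W',\OO_{W'})$ we have $R=R'\otimes_{k'}k$.

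The kernel of a map between finite free $R'$-modules becomes finitely generated after this faithfully flat base change. So it is finitely generated, and $R'$ is coherent. By Theorem~\ref{thm:charp}, the algebra $R'$ is finitely generated, and hence so is $R$.
\end{proof}

\section{Uniform division in section rings}

In this section we prove Theorem~\ref{intro:division}, keeping the notation of Theorem~\ref{thm:mult}. We fix a canonical divisor $K_Y$ and regard sections of divisors as rational functions. The first lemma is a standard consequence of uniform global generation; compare \cite[Theorem~11.2.21]{Laz04}.

\begin{lemma}\label{lem:base}
There exist $m_0\ge1$ and an effective divisor $G$ such that $\JJ_m\cdot\OO_Y(-G)\subset\fb_m$ for all $m>m_0$.
\end{lemma}

\begin{proof}
Let $H$ be very ample. Since $D$ is big, there is an $m_0$ such that $m_0D-K_Y-(d+1)H$ is linearly equivalent to an effective divisor $G$. By Theorem~\ref{thm:mult}(3), the subsheaf $\OO_Y(mD-G)\otimes\JJ_{m-m_0}$ of $\OO_Y(mD)$ is globally generated. Hence $\JJ_{m-m_0}\cdot\OO_Y(-G)\subset\fb_m$. Finally, $\JJ_m\subset\JJ_{m-m_0}$ by Theorem~\ref{thm:mult}(2).
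\end{proof}

The second lemma is a version of Skoda's theorem, proved by the method of \cite{EL99}.

\begin{lemma}\label{lem:skoda}
Let $A$ be an ample divisor. Let $m,n'\ge1$ with $|mD|\ne\emptyset$, and set $n=(d+1)m+n'$. Then
\[
H^0\bigl(Y,\OO_Y(K_Y+A+nD)\otimes\fb_m^{d+1}\JJ_{n'}\bigr)\subset H^0(Y,mD)\cdot H^0\bigl(Y,K_Y+A+(n-m)D\bigr).
\]
\end{lemma}

\begin{proof}
Choose $\ell$ that computes $\JJ_{n'}$, and let $\mu\colon Y'\to Y$ be a common log resolution of $\fb_m$ and $\fb_{\ell n'}$. Write
\[
\mu^*(mD)=P+\Phi_1,\qquad \mu^*(\ell n'D)=Q+\Phi_2,
\]
where $\Phi_1,\Phi_2$ are the fixed parts and $P,Q$ are base point free. Set
\[
N:=K_{Y'}+\mu^*(A+n'D)-\lfloor\Phi_2/\ell\rfloor .
\]
The divisor $N-K_{Y'}$ is the sum of the nef and big $\mathbb Q$-divisor $\mu^*A+Q/\ell$ and the fractional part of $\Phi_2/\ell$, which has simple normal crossing support. By Kawamata--Viehweg vanishing,
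\begin{equation}\label{eq:kv}
H^i(Y',N+jP)=0\qquad\text{for all } i>0,\ j\ge0 .
\end{equation}

The vector space $U=H^0(Y,mD)$ generates $\OO_{Y'}(P)$, so its Koszul complex is exact. We twist this complex by $N+(d+1)P$. The groups $H^i(Y',N+(d-i)P)$ vanish for $1\le i\le d$ by \eqref{eq:kv}, and for $i>d$ by dimension. Therefore the multiplication map
\[
U\otimes H^0(Y',N+dP)\longrightarrow H^0\bigl(Y',N+(d+1)P\bigr)
\]
is surjective. Now observe that
\[
N+(d+1)P=\mu^*(K_Y+A+nD)+K_{Y'/Y}-\lfloor\Phi_2/\ell\rfloor-(d+1)\Phi_1 .
\]
So the target of the multiplication map contains the left-hand side of the statement. The same computation shows that $H^0(Y',N+dP)$ is contained in $H^0(Y,K_Y+A+(n-m)D)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:division}]
Take $m_0$ and $G$ as in Lemma~\ref{lem:base}. Choose an ample divisor $A$ and a nonzero element
\[
c'\in H^0\bigl(Y,K_Y+A-(d+1)G\bigr).
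\]
Since $D$ is big, we can also choose $e\ge1$ and a nonzero $c''\in H^0(Y,eD-K_Y-A)$. Set $c=c'c''\in H^0(Y,eD)$.

Let $m>m_0$ and $n=(d+1)m+n'$ with $n'\ge1$. By Theorem~\ref{thm:mult} and Lemma~\ref{lem:base},
\[
\fb_n\cdot\OO_Y\bigl(-(d+1)G\bigr)\subset\bigl(\JJ_m\cdot\OO_Y(-G)\bigr)^{d+1}\JJ_{n'}\subset\fb_m^{d+1}\JJ_{n'} .
\]
Thus, for $g\in H^0(Y,nD)$, Lemma~\ref{lem:skoda} gives
\[
c'g\in H^0(Y,mD)\cdot H^0\bigl(Y,K_Y+A+(n-m)D\bigr).
\]
Multiplying by $c''$ finishes the proof.
\end{proof}

\section{Rings of invariants and Cox rings}

We now treat graded algebras in characteristic zero, and then deduce Theorems~\ref{intro:main} and~\ref{intro:cox}. The next proposition does not assume coherence.

\begin{proposition}\label{prop:colon}
Let $k$ be a field of characteristic zero. Let $R$ be a quasi-affine $k$-algebra that is a graded subalgebra of a finitely generated $\mathbb N$-graded domain $S$ with $\dim_kS_0<\infty$. Then there exist $c,f_1,\dots,f_r\in R$ and an integer $n_0$ such that
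\[
\bigoplus_{n>n_0}R_n\ \subset\ \bigl((f_1,\dots,f_r):c\bigr)\ \subset\ R_+ .
\]
\end{proposition}

\begin{proof}
If $R_+=0$, we take $c=1$ and $f_1=0$. Otherwise, after replacing $S$ by a Veronese subring and rescaling the grading, we may assume that the degrees occurring in $R$ generate $\mathbb Z$. Let $K=\Frac R$, and let $d$ be its transcendence degree over $k$. The proof has three steps.

\medskip
\emph{Step 1. A projective model.}
We have $K=K_0(t)$, where $K_0$ is the field of homogeneous fractions of degree zero and $t$ is a homogeneous fraction of degree one. Let $v$ be the $t$-adic valuation. For $0\ne g\in R$, the value $v(g)$ is the least degree of a nonzero homogeneous component of $g$. The residue field of $v$ is $K_0$, so $v$ is divisorial.

Write $R=\Gamma(W,\OO_W)$, with $W$ open in a normal affine variety. The function field of $W$ is $K$. We compactify $W$, blow up and resolve singularities. This gives a smooth projective model $Y$ of $K$ and an open subset $W'\subset Y$ such that:
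\begin{itemize}
\item $W'$ is proper and birational over $W$, so that $\Gamma(W',\OO_{W'})=R$;
\item $Y\setminus W'$ is a divisor;
\item $v=\ord_\Gamma$ for a prime divisor $\Gamma\subset Y$.
\end{itemize}
Let $E$ be the sum of the components of $Y\setminus W'$ other than $\Gamma$. Since $v\ge0$ on $R$, we have $R=\bigcup_jH^0(Y,jE)$. As $\Frac R=K$, the divisor $E$ is big.

\medskip
\emph{Step 2. A big divisor that detects the grading.}
Let $E_i$ be a component of $E$. Extend $\ord_{E_i}$ to a real valuation $w$ of $\Frac S$. The ring $S_0$ is a finite field extension of $k$, so $w$ is trivial on it. Moreover, $S$ is generated over $S_0$ by finitely many homogeneous elements of positive degree. Hence there is an integer $a$ such that $w\ge-an$ on $S_n$ for all $n$.

Take $a$ so large that this holds for every $E_i$ and that $D:=aE-\Gamma$ is big. For every $n\ge1$ we then have
\begin{equation}\label{eq:sandwich}
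R_n\ \subset\ H^0(Y,nD)\ \subset\ \{g\in R\mid v(g)\ge n\}.
\end{equation}

\medskip
\emph{Step 3. Division.}
Apply Theorem~\ref{intro:division} to $D$, and let $c,e,m_0$ be the resulting data. By \eqref{eq:sandwich} we have $c\in R$. Fix $m>\max\{m_0,v(c)\}$, and let $f_1,\dots,f_r\in R$ be a basis of $H^0(Y,mD)$. Set $n_0=(d+1)m$.

For $n>n_0$, Theorem~\ref{intro:division} and \eqref{eq:sandwich} give $cR_n\subset(f_1,\dots,f_r)$. This is the first inclusion. For the second, let $g\in R$ with $cg\in(f_1,\dots,f_r)$. Then $v(cg)\ge m>v(c)$. Hence $v(g)>0$, that is, $g\in R_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:main}]
A finitely generated algebra is Noetherian, and hence coherent. Conversely, assume that $R$ is coherent. In positive characteristic we apply Corollary~\ref{cor:charp}.

In characteristic zero we are in case (2). The ideal $J=((f_1,\dots,f_r):c)$ of Proposition~\ref{prop:colon} is finitely generated by coherence. The quotient $R_+/J$ is spanned by the finite-dimensional spaces $R_1,\dots,R_{n_0}$. Hence the ideal $R_+$ is finitely generated. Homogeneous generators of $R_+$ generate $R$ as an algebra over $R_0$, and $R_0$ is finite over $k$.

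Finally, $k[V]^G=k(V)^G\cap k[V]$ is quasi-affine by Theorem~\ref{thm:nagata}, and it is a graded subalgebra of $k[V]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{intro:cox}]
In both cases we check condition (2) of Theorem~\ref{intro:main}. Let $X^\circ$ be the smooth locus of $X$.

For (1), the section ring is the ring of regular functions on the total space of the line bundle dual to $\OO_{X^\circ}(D)$. It is quasi-affine by Theorem~\ref{thm:nagata}. Choose an ample Cartier divisor $A\ge D$. Then the section ring of $D$ is a graded subalgebra of the finitely generated ring $\bigoplus_nH^0(X,nA)$.

For (2), the Cox ring is the ring of regular functions on a torus torsor over $X^\circ$, so it is quasi-affine. The hypotheses give $\Cl(X)_{\mathbb R}=N^1(X)_{\mathbb R}$, and the pseudoeffective cone contains no line. Its dual cone has non-empty interior, and therefore contains a basis of the lattice dual to $\Cl(X)$. Let $D_1,\dots,D_\rho$ be Weil divisors that represent the dual basis. Every effective class has non-negative coordinates in this basis.

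Choose an ample Cartier divisor $A$ with $A\ge D_i$ for all $i$. For $u\in\mathbb N^\rho$ write $|u|=\sum_iu_i$. Then
\[
\Cox(X)=\bigoplus_{u\in\mathbb N^\rho}H^0\Bigl(X,\sum_iu_iD_i\Bigr)t^u\ \subset\ S:=\bigoplus_{u\in\mathbb N^\rho}H^0\bigl(X,|u|A\bigr)t^u .
\]
The ring $S$ is the Segre product of the section ring of $A$ and a polynomial ring. It is finitely generated, and for the grading by $|u|$ we have $S_0=k$. Hence $\Cox(X)$ is coherent if and only if it is finitely generated.
\end{proof}

\begin{remark}
In characteristic zero, Proposition~\ref{prop:colon} exhibits the failure of coherence. If $R$ is not finitely generated, then the relations among $c,f_1,\dots,f_r$ are not finitely generated. The grading supplies the valuation $v$, the linear bound in Step~2, and the passage from $R_+$ to $R$. We do not know whether an ungraded quasi-affine algebra in characteristic zero can be coherent without being finitely generated.
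\end{remark}

\end{document}
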